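\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{introprop}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ax}{\mathrm{ax}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}
\newcommand{\uExt}{\underline{\operatorname{Ext}}}
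\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\uEnd}{\underline{\operatorname{End}}}

\title{Second Extensions of Abelian Schemes and Twisted Line Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\small\textsc{Abstract.} We give a short proof of the theorem of Ribeiro and Rosengarten that $\uExt^2(A,\Gm)$ and $\uExt^2(A,M)$ vanish for every abelian scheme $A$ and every quasi-coherent module $M$ over an arbitrary base. The proof deforms a single twisted line bundle, and it needs neither the Breen--Deligne resolution, nor continuous cohomology, nor an algebraization theorem for stacks.
\end{abstract}

\section{Introduction}

Let $A$ be an abelian scheme over a scheme $S$. In Deligne's dictionary \cite[Exp.~XVIII, \S1.4]{SGA4}, the group $\Ext^2_S(A,\Gm)$, computed on the big fppf site, classifies the commutative group stacks that are extensions of $A$ by $\mathsf{B}\Gm$. The associated sheaf $\uExt^2(A,\Gm)$ receives the obstruction to the exactness of Cartier duality on sequences ending in $A$ \cite[Prop.~3.18]{Brochard}. Its vanishing enters, for example, the recent proof of Brochard's duality conjecture by Dhillon and Nasserden \cite{DN}. Our aim is to derive this vanishing quickly from classical results.

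\subsection*{Second extensions of abelian schemes}

Over a regular base, the group $\Ext^2_S(A,\Gm)$ is torsion by a theorem of Breen \cite{Breen}. Ribeiro and Rosengarten pointed out that this does not suffice to control the sheaf, whose sections over singular schemes also matter. They then proved the following result \cite[Thm.~B, Cor.~4.2 and Thm.~4.3]{RR}. Theirs is the only earlier proof known to us.

\begin{introthm}[\ref{additive}, \ref{multiplicative}]\label{thmA}
Let $A$ be an abelian scheme over any scheme $S$, and let $M$ be a quasi-coherent $\cO_S$-module. Then
\[\uExt^2(A,\Gm)=0\qquad\text{and}\qquad\uExt^2(A,M)=0\]
on the big fppf site. The first equality already holds on the big étale site, and the second on the big Zariski site. For every $f\colon T\to S$, one has functorial isomorphisms
\[\Ext^2_T(A,\Gm)\simeq\HH^1(T,A^\vee_T),\qquad \Ext^2_T(A,M)\simeq\HH^1(T,f^*(\Lie(A^\vee)\otimes_{\cO_S}M)).\]
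\end{introthm}

Along the way we recover their generalized Barsotti--Weil formula \cite[Thm.~A]{RR}; see Corollary~\ref{BW}. Their computation of $\uExt^1(\mathbb{G}_a,\Gm)$ is a separate matter, which we do not revisit.

\subsection*{Primitive gerbes}

Forgetting the group law of an extension of $A$ by $\mathsf{B}\Gm$ leaves a $\Gm$-gerbe on $A$. Its class $\alpha$ is \emph{primitive}, meaning that $m^*\alpha=\pr_1^*\alpha+\pr_2^*\alpha$, where $m$ is the addition of $A$. This identity is all that the geometric part of our proof uses.

\begin{introprop}[\ref{primitive}]
Every primitive class in $\HH^2(A,\Gm)$ is torsion étale locally on $S$.
\end{introprop}

\subsection*{Outline of the argument}

A presentation of $A$ by generators and relations gives an exact sequence (Proposition~\ref{sequence}) which settles the case of $M$ at once. For $\Gm$, it shows that an extension with trivial underlying gerbe is killed by $2$. As in \cite[Lem.~4.4]{RR}, torsion extensions are locally trivial, so it remains to prove the proposition above.

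A gerbe is trivial when it carries a twisted line bundle. After multiplying $\alpha$ by a positive integer, we find such a bundle $L$ on a given fiber. We then deform $L\otimes[-1]^*L^{-1}$. Each obstruction is a primitive element of a second exterior power, and therefore zero. Grothendieck's existence theorem for schemes and Artin's approximation theorem turn the resulting formal bundle into a trivialization over an étale neighborhood.

The route from a fiber, through its thickenings and the completion, to a neighborhood is also that of \cite{RR}. There, however, the extension groups themselves are carried through each stage. This calls for Breen's theorem, the Breen--Deligne resolution, a limit theorem for $\Ext$, a comparison with the lisse-étale site, a theory of continuous $\Ext$ on a lax colimit of topoi, the algebraization theorem of Bhatt and Halpern-Leistner, and Popescu's theorem. By forgetting the group law first and following one line bundle, we can replace the last two by the classical theorems of Grothendieck and Artin, and drop the others.

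Several of our steps adapt known ideas. The presentation in Section~\ref{sec:sequence} is the usual one by symmetric cocycles; compare \cite[Exp.~VII, \S3.5]{SGA7}. Primitivity of the obstruction is the mechanism in Mumford's proof that the dual abelian scheme is smooth \cite[Prop.~6.7]{GIT}. Lemma~\ref{algebraization}, on algebraizing a formal trivialization of a gerbe, is due to Binda and Porta \cite{BP}, and Kresch and Mathur \cite[Prop.~3.2]{KM} deduced it from algebraization for stacks. We prove it directly, by applying Morita theory to a sheaf constructed by Heinloth and Schröer \cite{HS}. We also mention the theorem of the cube for $\HH^2(-,\Gm)$, recently obtained through continuous flat cohomology by Gallardo, Hernandez and Mathur \cite{GHM}. It concerns the same groups as our proposition, but is not used here.

\section{The fundamental exact sequence}\label{sec:sequence}

Throughout this section, $G$ and $F$ are abelian groups in a topos. We write $m,\pr_1,\pr_2\colon G^2\to G$ for the addition and the projections.

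\begin{definition}
Set $\Lambda=m^*-\pr_1^*-\pr_2^*\colon\HH^j(G,F)\to\HH^j(G^2,F)$. Its kernel $\HH^j_m(G,F)$ is the group of \emph{primitive} classes. We denote by $\HH^j_e(G,F)$ the group of classes vanishing along the zero-section, and by $\HH^j_\ax(G^2,F)$ the group of classes vanishing on both axes $G\times0$ and $0\times G$.
\end{definition}

A primitive class $\alpha$ satisfies $(f+g)^*\alpha=f^*\alpha+g^*\alpha$ for any two morphisms $f,g\colon X\to G$. In particular, it lies in $\HH^j_e(G,F)$ and satisfies $[-1]^*\alpha=-\alpha$.

\begin{proposition}\label{sequence}
Suppose that all morphisms of sheaves of sets $G^n\to F$ with $n\leq3$ are constant. Then there are a subgroup $C\subset\HH^1_\ax(G^2,F)$, stable under $[-1]^*$, and an exact sequence
\[0\to\Ext^1(G,F)\to\HH^1_e(G,F)\xrightarrow{\ \Lambda\ }C\to\Ext^2(G,F)\to\HH^2_m(G,F)\]
whose maps commute with $[-1]^*$.
\end{proposition}

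\begin{proof}
Put $I=\Z[G]/\Z[0]$. The decompositions $\Z[G]\simeq\Z\oplus I$ and $\Z[G^2]\simeq\Z\oplus I\oplus I\oplus(I\otimes I)$ give
\[\Ext^j(I,F)=\HH^j_e(G,F)\qquad\text{and}\qquad\Ext^j(I\otimes I,F)=\HH^j_\ax(G^2,F).\]
Write $[x,y]$ for $[x]\otimes[y]$. Under these identifications, $\Lambda$ is induced by the map $d\colon I\otimes I\to I$ sending $[x,y]$ to $[x+y]-[x]-[y]$. This map kills the subsheaf $K\subset I\otimes I$ generated by the sections
\[[x,y]-[y,x]\qquad\text{and}\qquad[x,y]+[x+y,z]-[y,z]-[x,y+z].\]
Let $Q=(I\otimes I)/K$. The relations just imposed make $Q\times G$ an abelian group under
\[(q,x)+(q',y)=(q+q'-[x,y],\,x+y).\]
The homomorphism $Q\times G\to I$ given by $(q,x)\mapsto dq+[x]$ has an inverse, namely the homomorphism $[x]\mapsto(0,x)$; indeed, the latter sends $d[x,y]$ to $([x,y],0)$. Hence the sequence
\begin{equation}\label{presentation}
0\to Q\xrightarrow{\ d\ }I\to G\to0
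\end{equation}
is exact.

Both $I\otimes I$ and $K$ are generated by images of morphisms from $G^2$ or $G^3$ that send the origin to zero. By hypothesis, they admit no nonzero homomorphism to $F$. Thus $\Hom(Q,F)=0$, and $C=\Ext^1(Q,F)$ injects into $\Ext^1(I\otimes I,F)$. Now take the long exact sequence of \eqref{presentation}. The image of $\Ext^2(G,F)$ consists of primitive classes because the composite $I\otimes I\to I\to G$ is zero. Compatibility with $[-1]^*$ holds because the construction is functorial in $G$.
\end{proof}

\begin{corollary}\label{BW}
Suppose that the hypothesis of Proposition~\ref{sequence} holds over every object $T$ of the topos. Then, functorially in $T$,
\[\uExt^1(G,F)(T)\simeq\Ext^1_T(G,F)\simeq\HH^1_m(G_T,F_T).\]
If moreover $\uExt^2(G,F)=0$, then $\Ext^2_T(G,F)\simeq\HH^1(T,\uExt^1(G,F))$, again functorially.
\end{corollary}

\begin{proof}
The second isomorphism is contained in the proposition. The other two come from the spectral sequence $\HH^i(T,\uExt^j(G,F))\Rightarrow\Ext^{i+j}_T(G,F)$ of \cite[Exp.~V, Prop.~6.1]{SGA4}, whose row $j=0$ is zero since $\uHom(G,F)=0$.
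\end{proof}

From now on we work on the big fppf site of a scheme $S$. A quasi-coherent module $M$ is viewed as the sheaf sending $f\colon T\to S$ to $\Gamma(T,f^*M)$. Recall that $\uExt^j(G,F)$ is the sheafification of $T\mapsto\Ext^j_T(G,F)$.

\begin{remark}\label{topologies}
The fppf cohomology of a smooth commutative group scheme agrees with its étale cohomology \cite[III, Thm.~11.7]{Brauer}, and that of a quasi-coherent module agrees with its Zariski cohomology. If $F$ is such a sheaf and $\varepsilon$ is the morphism to the corresponding coarser big site, we therefore have $\mathsf{R}\varepsilon_*F=F$. By adjunction, $\Ext^j_T(G,F)$ is the same on both sites whenever $G$ is a commutative group scheme.
\end{remark}

\section{Primitive classes and the Barsotti--Weil formula}

We use three standard facts about an abelian scheme $A$ over $S$. They will also be applied to the powers of $A$.

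\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} If $S=\Spec R$, then $V=\HH^1(A,\cO_A)$ is a finite projective $R$-module, identified with $\Lie(A^\vee)$ compatibly with base change. The cup product gives $\bigwedge^jV\simeq\HH^j(A,\cO_A)$ for all $j\geq0$ \cite[Prop.~27.122, Thm.~27.203 and Cor.~27.204]{GW}.
\item\label{A2} A line bundle on $A_T$ that is trivial along the zero-section is primitive if and only if it is algebraically trivial on geometric fibers. The classes of these bundles are the $T$-points of an abelian scheme $A^\vee$ \cite[\S I.1]{FC}, \cite[Prop.~27.161]{GW}.
\item\label{A3} For every line bundle $L$ on $A$, the bundle $L^-=L\otimes[-1]^*L^{-1}$ is algebraically trivial on geometric fibers \cite[\S8]{Mumford}.
\end{enumerate}

\begin{lemma}\label{coherent}
Let $A$ be an abelian scheme over a ring $R$. For every $R$-module $M$, we have
\[\HH^0(A,M)=M,\qquad\HH^1_m(A,M)=V\otimes_RM,\qquad\HH^1_\ax(A^2,M)=0,\qquad\HH^2_m(A,M)=0.\]
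\end{lemma}

\begin{proof}
The alternating \v{C}ech complex of $\cO_A$ for a finite affine covering is a bounded complex of flat modules, and its cohomology is flat by \ref{A1}. Hence $\HH^*(A,M)=\bigwedge^*V\otimes M$ and $\HH^*(A^2,M)=\bigwedge^*V\otimes\bigwedge^*V\otimes M$. On $\HH^1(A^2,\cO)=V\oplus V$, the restrictions to the axes are the two projections, and so $m^*\colon V\to V\oplus V$ is the diagonal. This proves the first three assertions.

Since $m^*$ respects cup products, $\Lambda$ is obtained in degree two by tensoring with $M$ the map
\[\textstyle\bigwedge^2V\to V\otimes V,\qquad v\wedge w\mapsto v\otimes w-w\otimes v.\]
Locally on $\Spec R$, the module $V$ has a basis $(v_i)$ and this map has a retraction: send $v_i\otimes v_j$ to $v_i\wedge v_j$ if $i<j$, and to zero otherwise. Thus $\Lambda$ is injective on $\HH^2(A,M)$.
\end{proof}

In particular, all morphisms from $A^n_T$ to $M$, to $\mathbb{G}_a$, and hence to $\Gm$ are constant. Proposition~\ref{sequence} therefore applies over every $S$-scheme, and Corollary~\ref{BW} yields the Barsotti--Weil formula together with its additive analogue:
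\begin{equation}\label{ext1}
\uExt^1(A,\Gm)\simeq A^\vee,\qquad\uExt^1(A,M)\simeq\Lie(A^\vee)\otimes_{\cO_S}M.
\end{equation}

Unlike its additive counterpart, the group $\HH^1_\ax(A^2,\Gm)$ is usually nonzero. A comparison of signs shows that it contributes little to $\Ext^2$.

\begin{lemma}\label{kernel}
The kernel of $\Ext^2_S(A,\Gm)\to\HH^2_m(A,\Gm)$ is killed by $2$.
\end{lemma}

\begin{proof}
By additivity, $[-1]^*$ acts as $-1$ on $\Ext^2_S(A,\Gm)$. In view of Proposition~\ref{sequence}, it is enough to see that it acts as $+1$ on $\HH^1_\ax(A^2,\Gm)$. Let $L$ be a line bundle on $A^2$ that is trivial on both axes. Then so is $L^-$, which is moreover primitive by \ref{A3} and \ref{A2}. Since the identity of $A^2$ is the sum of the maps $(x,y)\mapsto(x,0)$ and $(x,y)\mapsto(0,y)$, it follows that $L^-$ is trivial.
\end{proof}

\section{Second extensions of abelian schemes}

For quasi-coherent coefficients, the work has already been done.

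\begin{theorem}\label{additive}
For an abelian scheme $A$ over $S$ and a quasi-coherent $\cO_S$-module $M$, the sheaf $\uExt^2(A,M)$ is zero on the big fppf and Zariski sites. Moreover, functorially in $f\colon T\to S$,
\[\Ext^2_T(A,M)\simeq\HH^1(T,f^*(\Lie(A^\vee)\otimes_{\cO_S}M)).\]
\end{theorem}

\begin{proof}
If $T$ is affine, the two terms adjacent to $\Ext^2_T(A,M)$ in Proposition~\ref{sequence} vanish by Lemma~\ref{coherent}. With Remark~\ref{topologies}, this gives the first assertion. The formula follows from Corollary~\ref{BW} and \eqref{ext1}.
\end{proof}

We turn to the multiplicative group.

\begin{theorem}\label{multiplicative}
For an abelian scheme $A$ over $S$, the sheaf $\uExt^2(A,\Gm)$ is zero on the big fppf and étale sites. Moreover, functorially in the $S$-scheme $T$,
\[\Ext^2_T(A,\Gm)\simeq\HH^1(T,A^\vee_T).\]
\end{theorem}

We will deduce this from a statement about ordinary étale cohomology.

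\begin{proposition}\label{primitive}
Let $\alpha\in\HH^2_m(A,\Gm)$. Every point of $S$ has an étale neighborhood over which $\alpha$ is torsion.
\end{proposition}

The proof uses the basic formalism of twisted sheaves, for which we refer to \cite[\S2]{Lieblich}. Let $\cG$ be a $\Gm$-gerbe on a scheme $X$. A \emph{$\cG$-twisted sheaf} on $X$ is a quasi-coherent sheaf of weight one on $\cG$, while sheaves of weight zero are ordinary sheaves on $X$. The class of $\cG$ in $\HH^2(X,\Gm)$ is zero exactly when there is a $\cG$-twisted line bundle. Such a bundle exists étale locally, and tensoring with its inverse turns twisted sheaves into ordinary ones.

Pullbacks, tensor products and duals of twisted sheaves are twisted by the pullbacks, contracted products and inverses of the gerbes involved. On an abelian scheme, the expressions
\[\Lambda L=m^*L\otimes\pr_1^*L^{-1}\otimes\pr_2^*L^{-1}\qquad\text{and}\qquad L^-=L\otimes[-1]^*L^{-1}\]
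thus make sense for a $\cG$-twisted line bundle $L$. They are twisted by gerbes $\Lambda\cG$ and $\cG^-$ defined by the same formulas. The two operations commute canonically, since $[-1]$ commutes with $m$, $\pr_1$ and $\pr_2$.

For the next two lemmas, let $(R,\fm,k)$ be a complete noetherian local ring. Given an $R$-scheme $X$, write $X_n$ for its reduction modulo $\fm^{n+1}$. A \emph{formal trivialization} of a gerbe $\cG$ on $X$ is a sequence of $\cG$-twisted line bundles $L_n$ on $X_n$, together with isomorphisms $L_{n+1}|_{X_n}\simeq L_n$.

\begin{lemma}\label{lifting}
Let $A$ be an abelian scheme over $R$, and let $\cG$ be a $\Gm$-gerbe on $A$ whose class is primitive and vanishes on $A_0$. Then $\cG^-$ has a formal trivialization.
\end{lemma}

\begin{proof}
The hypotheses provide a $\Lambda\cG$-twisted line bundle $N$ on $A^2$ and a $\cG$-twisted line bundle $L$ on $A_0$. Put $L_0=L^-$, and suppose that it has been extended to a $\cG^-$-twisted line bundle $L_n$ on $A_n$.

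Let $J=\fm^{n+1}/\fm^{n+2}$. By flatness, the kernel of the surjection $\cO_{A_{n+1}}^\times\to\cO_{A_n}^\times$ is $\cO_{A_0}\otimes_kJ$. The étale local extensions of $L_n$ to $A_{n+1}$ therefore form a gerbe banded by this sheaf. Its class
\[o(L_n)\in\HH^2(A_0,\cO_{A_0}\otimes_kJ)\]
vanishes exactly when $L_n$ extends. This obstruction is defined in the same way on any flat $R$-scheme, commutes with pullback, and is additive in tensor products. Hence $\Lambda o(L_n)=o(\Lambda L_n)$.

Now $D=\Lambda L_n\otimes(N^-)^{-1}$ is an ordinary line bundle on $A^2_n$. Its restriction to $A^2_0$ is $(\Lambda L\otimes N^{-1})^-$, which is algebraically trivial by \ref{A3}. As the base is local, $D$ is also trivial along the zero-section. By \ref{A2}, it is an $R/\fm^{n+1}$-point of the smooth $R$-scheme $(A^2)^\vee$, and so it extends to $A^2_{n+1}$. Since $N^-$ is defined on all of $A^2$, the bundle $\Lambda L_n=D\otimes N^-$ extends as well.

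It follows that $o(L_n)$ is primitive, hence zero by Lemma~\ref{coherent} applied to $A_0$ and $J$. This produces $L_{n+1}$.
\end{proof}

The second lemma has nothing to do with group schemes, and we postpone its proof to Section~\ref{sec:algebraization}.

\begin{lemma}\label{algebraization}
A $\Gm$-gerbe on a proper $R$-scheme is trivial if it has a formal trivialization.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{primitive}]
We may take $S$ affine. We will use repeatedly that $\HH^2(-,\Gm)$ turns cofiltered limits of quasi-compact and quasi-separated schemes with affine transition maps into colimits \cite[Exp.~VII, Cor.~5.9]{SGA4}. To begin with, $A$ descends to a finitely generated subring of $\Gamma(S,\cO_S)$ \cite[Rem.~27.91]{GW}. After enlarging that subring, so do $\alpha$ and the equality $\Lambda\alpha=0$. Since the conclusion is stable under base change, we may assume that $S$ is of finite type over $\Z$.

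Let $s\in S$. The fiber $A_s$ is noetherian and regular, so $\HH^2(A_s,\Gm)$ is torsion \cite[II, Prop.~1.4]{Brauer}. Replacing $\alpha$ by a positive multiple, we may assume that it vanishes on $A_s$. Let $R^h$ be the henselization of $\cO_{S,s}$, and let $R$ be its completion. If $\cG$ represents $\alpha$, then $\cG^-$ represents $\alpha-[-1]^*\alpha=2\alpha$. By Lemmas~\ref{lifting} and~\ref{algebraization}, the class $2\alpha$ vanishes over $R$, hence over some finitely generated $R^h$-subalgebra $R'\subset R$.

As $S$ is of finite type over $\Z$, Artin's approximation theorem \cite[Thm.~1.10]{Artin} says that a finite system of polynomial equations over $R^h$ with a solution in $R$ has a solution in $R^h$. In other words, there is a morphism of $R^h$-algebras $R'\to R^h$. Pulling back along it shows that $2\alpha$ vanishes over $R^h$, and therefore over an étale neighborhood of $s$.
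\end{proof}

\begin{proof}[Proof of Theorem~\ref{multiplicative}]
Let $\xi\in\Ext^2_T(A,\Gm)$. By Proposition~\ref{primitive} and Lemma~\ref{kernel}, after étale localization on $T$ we have $r\xi=0$ for some integer $r\geq1$. The exact sequence
\[0\to A[r]\to A\xrightarrow{\ r\ }A\to0\]
then shows that $\xi$ comes from $\Ext^1_T(A[r],\Gm)$. For a finite locally free commutative group scheme such as $A[r]$, the sheaf $\uExt^1(A[r],\Gm)$ is zero \cite[Exp.~VIII, Prop.~3.3.1]{SGA7}. Thus $\xi$ vanishes fppf locally, which proves that $\uExt^2(A,\Gm)=0$ on the fppf site.

The formula for $\Ext^2_T(A,\Gm)$ follows from Corollary~\ref{BW} and \eqref{ext1}. Finally, $A^\vee$ and $\Gm$ are smooth. By Remark~\ref{topologies}, both sides of the formula can be computed in the étale topology, where the right-hand side sheafifies to zero.
\end{proof}

\section{Proof of Lemma~\ref{algebraization}}\label{sec:algebraization}

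Let $X$ be proper over the complete noetherian local ring $R$, and let $(L_n)$ be a formal trivialization of a gerbe $\cG$ on $X$. Grothendieck's existence theorem \cite[Thm.~5.1.4]{EGA} states that restriction is an equivalence from coherent sheaves on $X$ to compatible systems of coherent sheaves on the $X_n$. To apply it, we untwist the $L_n$ by means of a coherent twisted sheaf $E$ on $X$, constructed as in \cite[proof of Thm.~3.1]{HS}.

Choose an étale surjection $j\colon U\to X$ from an affine scheme carrying a twisted line bundle $P$. Since $X$ is separated, $j$ is affine, and so $j^*j_*P\to P$ is surjective. Every twisted sheaf on a noetherian scheme is the filtered union of its coherent twisted subsheaves \cite[Prop.~2.2.1.5]{Lieblich}. There is thus a coherent $E\subset j_*P$ for which $j^*E\to P$ is surjective. As $U$ is affine, this surjection splits; that is, $j^*E\otimes P^{-1}$ has $\cO_U$ as a direct summand.

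The sheaf $B=\uEnd(E)$ is an ordinary coherent $\cO_X$-algebra. It acts on $E$ from the left and on $E^\vee=\uHom(E,\cO_X)$ from the right. Evaluation gives an isomorphism
\begin{equation}\label{morita}
E^\vee\otimes_BE\xrightarrow{\ \sim\ }\cO_X.
\end{equation}
Indeed, this can be checked on $U$ after untwisting by $P$. If $e$ is the projector onto the summand $\cO_U$, then $E=Be$ and $E^\vee=eB$ there, and \eqref{morita} becomes the isomorphism $eB\otimes_BBe\simeq eBe=\cO_U$.

The twists cancel in $W_n=L_n\otimes E^\vee|_{X_n}$. These sheaves therefore form a compatible system of ordinary coherent sheaves, endowed with a right action of $B$. Applying the existence theorem to the $W_n$ and to the action maps $W_n\otimes B\to W_n$, we obtain a coherent right $B$-module $W$ on $X$ inducing them. Consider the coherent twisted sheaf $L=W\otimes_BE$. Tensor products commute with restriction, so \eqref{morita} gives
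\[L|_{X_n}\simeq L_n\otimes(E^\vee\otimes_BE)|_{X_n}\simeq L_n.\]

It remains to check that $L$ is invertible. Let $u\in U$ lie over the closed point of $\Spec R$. The stalk of $j^*L\otimes P^{-1}$ at $u$ is a finite $\cO_{U,u}$-module that is free of rank one modulo every power of $\fm$. By Nakayama's lemma it is cyclic, and its annihilator lies in $\bigcap_n\fm^n\cO_{U,u}=0$. Hence the open subset of $X$ over which $L$ is invertible contains $X_0$. By properness it is all of $X$, and so $\cG$ is trivial.\qed

\end{document}
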